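\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\light}{Light}

\begin{document}

\title{Greedy bases in mixed-norm Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $1<p<\infty$ the Bochner space $L^p(X)$ has a greedy
basis whenever it has an unconditional basis. In particular $L^p(L^q)$
has a greedy basis for all $1<p,q<\infty$, although $\ell^p(\ell^q)$
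is known to have none when $p\neq q$. The construction gives a single
orthonormal system that is greedy in every reflexive mixed-norm space
$L^{\vec p}(\R^n)$. We also decide the case of $\ell^p(L^q)$, and show
that the Hardy space $H^1$ of the polydisc has a greedy basis.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real or complex Banach space $Z$ with a Schauder basis
$\{b_j\}$. For $f=\sum_j\lambda_jb_j$ in $Z$, denote by $\sigma_N(f)$
the distance from $f$ to the linear combinations of at most $N$ basis
vectors, and by $G_N(f)$ the sum of $N$ terms $\lambda_jb_j$ of
largest norm. The basis is called greedy if
\[ \|f-G_N(f)\|_Z\leq C\sigma_N(f),\qquad f\in Z,\ N\geq1. \]
By a theorem of Konyagin and Temlyakov~\cite{KT}, this holds exactly
when the basis is unconditional and its democracy functions
\[ h_r(N)=\sup_{\card(\Gamma)=N}
\bigg\|\sum_{j\in\Gamma}\frac{b_j}{\|b_j\|_Z}\bigg\|_Z,\qquad
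h_l(N)=\inf_{\card(\Gamma)=N}
\bigg\|\sum_{j\in\Gamma}\frac{b_j}{\|b_j\|_Z}\bigg\|_Z \]
are comparable.

One of the basic problems of the theory is to decide which classical
spaces have a greedy basis; see the survey~\cite{AAT}.
Temlyakov~\cite{Tem} showed that the Haar system is greedy in $L^p$,
$1<p<\infty$. For mixed norms the problem has been solved for sequence
spaces. Let $1<p,q<\infty$ and $p\neq q$. Dilworth, Freeman, Odell and
Schlumprecht~\cite{DFOS} constructed a greedy basis in
$(\bigoplus_m\ell^q_m)_{\ell^p}$ and asked about $\ell^p(\ell^q)$.
Schechtman~\cite{Sch} proved that the latter space has none.

For the function spaces $L^p(L^q)$, as far as we know, the answer was
not known for any $q\notin\{2,p\}$. (In the excluded cases the space
is isomorphic to $L^p$.) The usual bases fail. Wavelets are not
democratic, because $N$ distant translates of one wavelet have norm
about $N^{1/p}$ or $N^{1/q}$, according to the direction of
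translation. No product basis $\{u_i(x)v_j(y)\}$ is greedy either,
because by~\cite{KP} its normalized factors would have subsequences
equivalent to the bases of $\ell^p$ and $\ell^q$. The general method
of Dilworth, Kalton and Kutzarova~\cite{DKK} (see also~\cite{AABW})
yields bases with the weaker property of being almost greedy.

We show that greedy bases do exist in these spaces, and that the inner
space plays almost no role. Write $L^p(X)$ for the Bochner space
$L^p(\R;X)$. In Section~\ref{sec:prelim} we define a family $\I$ of
dyadic intervals, and for each $I\in\I$ a step function $u_I$ and an
index $j(I)$. They depend only on the dimension of $X$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, and let $X\neq\{0\}$ be a UMD space with a
normalized unconditional basis $\{e_j\}$. Then
$\{u_I\,e_{j(I)}\}_{I\in\I}$ is a greedy basis of $L^p(X)$, and
\[ h_r(N)\approx h_l(N)\approx N^{1/p},\qquad N\geq 1. \]
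\end{theorem}

For $\vec p=(p_1,\dots,p_n)$ define the mixed-norm space recursively
by $L^{\vec p}(\R^n)=L^{p_1}\big(L^{(p_2,\dots,p_n)}(\R^{n-1})\big)$,
so that $p_1$ is the outermost exponent.

\begin{cor}\label{cor:mixed}
There is an orthonormal basis of $L^2(\R^n)$, consisting of compactly
supported step functions, that is a greedy basis of $L^{\vec p}(\R^n)$
for every $\vec p\in(1,\infty)^n$. Its democracy functions are
comparable to $N^{1/p_1}$.
\end{cor}

The range of exponents cannot be enlarged: if some $p_i$ is $1$ or
$\infty$, the space has no unconditional basis. In fact, for Bochner
spaces this is the only obstruction.

\begin{cor}\label{cor:iff}
Let $1<p<\infty$ and let $X\neq\{0\}$ be any Banach space. Then
$L^p(X)$ has a greedy basis if and only if it has an unconditional
basis.
\end{cor}

The proof rests on the linearization with which Cruz-Uribe,
Hern\'andez and Martell~\cite[Proposition~3.5]{CHM} computed the
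democracy functions of wavelets in variable Lebesgue spaces. At each
point, the square function of a sum of normalized wavelets is
comparable to the one term that comes from the smallest cube. (They
use the lighted cubes of~\cite{GHM}; for constant exponents the
estimate is older, see~\cite{Tem}.) As their treatment of
Triebel--Lizorkin spaces shows, the $\ell^2$ norm in the square
function is irrelevant to this argument. We replace it by the norm of
$X$, which is possible as long as no interval is used twice. The
product of the Haar basis with $\{e_j\}$ uses every interval once for
each $j$. So we give each coordinate $j$ its own set of scales, and
build a complete orthogonal system for that coordinate from those
scales alone.

Separating scales is an idea with precedents. Kamont~\cite{Kam} used
it to find a general Haar system whose tensor powers are greedy in
$L^p([0,1]^n)$, and our $u_I$ are general Haar functions in her
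sense. The finite-dimensional blocks of~\cite{DFOS} also spread
different coordinates over supports of very different sizes.

We prove two further results, whose precise statements are given
later. First, $\ell^p(L^q)$ has no greedy basis when $p\neq q$, and
every greedy basis of $L^p(L^q)$ has the democracy functions found
above. This completes the solution of the problem for the four
families $L^p(L^q)$, $L^p(\ell^q)$, $\ell^p(L^q)$ and $\ell^p(\ell^q)$.
Second, the Hardy space $H^1(\mathbb D^n)$ has a greedy basis.

Section~\ref{sec:prelim} collects the tools we need and defines the
basis. Theorem~\ref{thm:main} and its corollaries are proved in
Section~\ref{sec:proof}, and the two further results in
Sections~\ref{sec:atomic} and~\ref{sec:hardy}. The symbols $\lesssim$
and $\approx$ denote inequalities up to constants that may depend on
the exponents, the spaces and the bases, but not on the functions or
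the index sets involved. We write $\langle f\rangle_I$ for the average
of $f$ over $I$, and $\simeq$ for isomorphism of Banach spaces.

\section{Bochner spaces}\label{sec:prelim}

\subsection*{Basic properties}
A Banach space $X$ is UMD if martingale difference sequences with
values in $X$ are uniformly unconditional in the $L^p$ norm for some,
or equivalently all, $1<p<\infty$. It is enough to test dyadic
martingales. UMD spaces are reflexive, and the property passes to
isomorphic spaces, to $X^*$ and to $L^p(X)$. For these facts
see~\cite[Chapter~4]{HNVW}.

Let $X$ be as in Theorem~\ref{thm:main}. The index $j$ runs over
$\N=\{1,2,\dots\}$ or an initial segment of it. Greediness is not
affected by an equivalent renorming, so we assume that the norm of
$x=\sum_jx_je_j$ is a nondecreasing function of each $|x_j|$ and that
$\|e_j\|_X=1$. Then $X$ and $X^*$ are Banach lattices of sequences, and
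\begin{equation}\label{eq:between}
\sup_j|x_j|\leq\|x\|_X\leq\sum_j|x_j|.
\end{equation}
We identify $f\in L^p(X)$ with the sequence $(f_j)$ of its
coordinates. The dual of $L^p(X)$ is $L^{p'}(X^*)$, with the pairing
$\sum_j\int f_jh_j$.

\subsection*{The lattice maximal operator}
Let $M$ be the uncentered Hardy--Littlewood maximal operator on $\R$,
and put $\mathbf Mf=(Mf_j)_j$. The hypothesis on $X$ enters only
through reflexivity and the following theorem of Bourgain~\cite{Bou}
and Rubio de Francia~\cite{RdF}.

\begin{theorem}\label{thm:lattice}
If $X$ is a UMD Banach lattice of sequences and $1<p<\infty$, then
$\mathbf M$ is bounded on $L^p(X)$ and on $L^{p'}(X^*)$.
\end{theorem}

\subsection*{Weighted norm inequalities}
A weight $w$ on $\R$ belongs to $A_2$ if
$[w]_{A_2}=\sup_I\langle w\rangle_I\langle w^{-1}\rangle_I<\infty$,
where $I$ runs over all intervals. We write $\lesssim_w$ and
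$\approx_w$ when the constants are bounded by a fixed nondecreasing
function of $[w]_{A_2}$. By Muckenhoupt's theorem, $M$ has norm
$\lesssim_w1$ on $L^2(w)$ and on $L^2(w^{-1})$.

Let $\D_k$ be the family of dyadic intervals of length $2^{-k}$, let
$E_k$ be the associated conditional expectation, and put
$\Delta_k=E_k-E_{k-1}$. The operators $\sum_k\pm\Delta_k$ have norm
$\lesssim_w1$ on $L^2(w)$ (see~\cite{Wit}). Averaging over the signs
gives
\begin{equation}\label{eq:haar}
\|f\|_{L^2(w)}^2\approx_w\sum_{k\in\Z}\|\Delta_kf\|_{L^2(w)}^2 .
\end{equation}

The next lemma is a form of Rubio de Francia's extrapolation
theorem~\cite{RdF}. We prove the version that we need.

\begin{lemma}\label{lem:extrap}
Let $f,g\in L^p(X)$ have nonnegative, bounded, compactly supported
coordinates. Suppose that $\Phi$ is nondecreasing and that
$\|g_j\|_{L^2(w)}\leq\Phi([w]_{A_2})\|f_j\|_{L^2(w)}$ for all $j$ and
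all $w\in A_2$. Then $\|g\|_{L^p(X)}\leq C\|f\|_{L^p(X)}$, where $C$
depends only on $\Phi$, $p$ and $X$.
\end{lemma}

\begin{proof}
Let $a$ bound both operator norms in Theorem~\ref{thm:lattice}. Take
$h\geq0$ of norm one in $L^{p'}(X^*)$, and set
\[ F=\sum_{k\geq0}(2a)^{-k}\mathbf M^kf,\qquad
H=\sum_{k\geq0}(2a)^{-k}\mathbf M^kh. \]
Then $f_j\leq F_j$ and $MF_j\leq2aF_j$, and the same holds for $h_j$
and $H_j$. Also $\|F\|_{L^p(X)}\leq2\|f\|_{L^p(X)}$ and
$\|H\|_{L^{p'}(X^*)}\leq2$.

If $f_j=0$ or $h_j=0$, then $\int g_jh_j=0$. Otherwise $F_j$ and $H_j$
are positive, and we put $w=H_j/F_j$. On any interval $I$ we have
$F_j\geq\langle F_j\rangle_I/2a$ and $H_j\geq\langle H_j\rangle_I/2a$
almost everywhere, so $[w]_{A_2}\leq4a^2$. Hence
\[ \int g_jh_j\leq\Big(\int g_j^2w\Big)^{1/2}\Big(\int F_jH_j\Big)^{1/2}
\leq\Phi(4a^2)\int F_jH_j . \]
Summing in $j$ and taking the supremum over $h$ proves the lemma with
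$C=4\Phi(4a^2)$.
\end{proof}

\subsection*{Haar systems with prescribed scales}
Let $\Lambda=\{k_0<k_1<\cdots\}$ be an infinite subset of $\N$. We
define a family of intervals $\I_\Lambda$ and functions $u_I$,
$I\in\I_\Lambda$.

Every $I\in\D_{k_0}$ belongs to $\I_\Lambda$, with $u_I=\chi_I$. Now
let $s\geq1$ and $K\in\D_{k_{s-1}}$. Denote by $\I(K)$ the intervals
of $\D_{k_s}$ contained in $K$, except for the rightmost one. These
also belong to $\I_\Lambda$. For $I\in\I(K)$, let $I^+$ be the part of
$K$ to the right of $I$, and put
\[ u_I=\chi_I-\frac{|I|}{|I^+|}\chi_{I^+}. \]
Since $|I^+|\geq|I|$, in all cases
\begin{equation}\label{eq:size}
|I|\leq\|u_I\|_p^p\leq2|I|.
\end{equation}

For $s\geq1$ each $u_I$ has integral zero. If $I'\in\I(K)$ lies to the
left of $I$, then $u_{I'}$ is constant on $I\cup I^+$. So the
functions $u_I$, $I\in\I(K)$, are orthogonal. Counting dimensions,
they span the functions supported in $K$ that have integral zero and
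are constant on the intervals of $\D_{k_s}$. It follows that
$\{u_I\}_{I\in\I_\Lambda}$ is an orthogonal system whose linear span
consists of all compactly supported dyadic step functions.

Finally, for each index $j$ of the basis of $X$, let
\[ \Lambda_j=\{2^{j-1}(2s+1):s\geq0\},\qquad \I_j=\I_{\Lambda_j},
\qquad \I=\bigcup_j\I_j . \]
The sets $\Lambda_j$ are pairwise disjoint. Thus every $I\in\I$
belongs to exactly one family $\I_j$. We call this index $j(I)$, and
$u_I$ is the function built from $\Lambda_{j(I)}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with two lemmas, which show that in $L^2(w)$ the functions
$u_I$ behave like disjointly supported copies of $\chi_I$. It is
essential that the constants do not depend on $\Lambda$.

\begin{lemma}\label{lem:block}
Let $s\geq1$ and $K\in\D_{k_{s-1}}$. Given scalars $c_I$, put
$d=\sum_{I\in\I(K)}c_Iu_I$ and $\phi=\sum_{I\in\I(K)}|c_I|\chi_I$.
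Then $\|d\|_{L^2(w)}\approx_w\|\phi\|_{L^2(w)}$ for every $w\in A_2$.
\end{lemma}

\begin{proof}
Fix $I\in\I(K)$ and let $I^*=I\cup I^+$. The terms of $d$ indexed by
intervals to the left of $I$ are constant on $I^*$. The other terms
have average zero on $I^*$, and among them only $c_Iu_I$ is nonzero on
$I$. Therefore
\[ c_I=d(x)-\langle d\rangle_{I^*},\qquad x\in I. \]
This gives $\phi\leq2Md$ almost everywhere, and so
$\|\phi\|_{L^2(w)}\lesssim_w\|d\|_{L^2(w)}$.

For the converse, let $g\geq0$. Since $|I^*|\leq2|I^+|$, we have
$\langle g\rangle_{I^+}\leq2Mg$ on $I$. Hence
\[ \int|d|\,g\leq\int\phi\,g+\sum_{I\in\I(K)}|c_I||I|\langle g\rangle_{I^+}
\leq3\int\phi\,Mg
\lesssim_w\|\phi\|_{L^2(w)}\|g\|_{L^2(w^{-1})}. \]
Taking the supremum over $g$ in the unit ball of $L^2(w^{-1})$
finishes the proof.
\end{proof}

\begin{lemma}\label{lem:weighted}
For every infinite $\Lambda\subset\N$, every $w\in A_2$ and every
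finitely supported family of scalars $c_I$,
\[ \bigg\|\sum_{I\in\I_\Lambda}c_Iu_I\bigg\|_{L^2(w)}\approx_w
\bigg\|\bigg(\sum_{I\in\I_\Lambda}|c_I|^2\chi_I\bigg)^{1/2}\bigg\|_{L^2(w)}. \]
\end{lemma}

\begin{proof}
Let $d_s$ be the sum of the terms $c_Iu_I$ with $I\in\D_{k_s}$, and
let $f=\sum_sd_s$. Put $k_{-1}=-\infty$. Then $\Delta_kd_s=\Delta_kf$
if $k_{s-1}<k\leq k_s$, and $\Delta_kd_s=0$ otherwise. Applying
\eqref{eq:haar} to $f$ and to each $d_s$, we get
\[ \|f\|_{L^2(w)}^2\approx_w\sum_{s\geq0}\|d_s\|_{L^2(w)}^2 . \]
It remains to see that
$\|d_s\|^2_{L^2(w)}\approx_w\sum_{I\in\I_\Lambda\cap\D_{k_s}}|c_I|^2w(I)$.
For $s=0$ this is an equality. For $s\geq1$ it follows from
Lemma~\ref{lem:block}, applied on each of the disjoint intervals
$K\in\D_{k_{s-1}}$.
\end{proof}

The proof of the theorem is now divided into three propositions. The
first identifies the norm of $L^p(X)$ with that of an $X$-valued
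square function.

\begin{prop}\label{prop:square}
For every finitely supported family of scalars $c_I$,
\begin{equation}\label{eq:square}
\bigg\|\sum_{I\in\I}c_Iu_Ie_{j(I)}\bigg\|_{L^p(X)}\approx
\bigg\|\sum_j\bigg(\sum_{I\in\I_j}|c_I|^2\chi_I\bigg)^{1/2}e_j\bigg\|_{L^p(X)}.
\end{equation}
Consequently $\{u_Ie_{j(I)}\}_{I\in\I}$ is an unconditional basis of
$L^p(X)$.
\end{prop}

\begin{proof}
Put $f_j=|\sum_{I\in\I_j}c_Iu_I|$ and
$g_j=(\sum_{I\in\I_j}|c_I|^2\chi_I)^{1/2}$. By
Lemma~\ref{lem:weighted}, $\|f_j\|_{L^2(w)}\approx_w\|g_j\|_{L^2(w)}$
uniformly in $j$. Lemma~\ref{lem:extrap}, applied to the pairs $(f,g)$
and $(g,f)$, gives \eqref{eq:square}. The right side of
\eqref{eq:square} is nondecreasing in each $|c_I|$, so the system is
an unconditional basis of its closed span. The span contains
$\chi_Je_j$ for all dyadic intervals $J$ and all $j$, so it is dense.
\end{proof}

The second proposition is the linearization. We state it for general
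sets, since in Section~\ref{sec:hardy} it will be applied to
rectangles.

\begin{prop}\label{prop:linear}
Let $1\leq p<\infty$, and let $\Gamma$ be a family of $N$ measurable
subsets of $\R^n$. Suppose that the measure of each member is an
integer power of $2$, and that distinct members of equal measure are
disjoint. Define
\[ \light(R)=R\setminus\bigcup\{R'\in\Gamma:|R'|<|R|\},\qquad
L_\Gamma=\sum_{R\in\Gamma}\frac{\chi_{\light(R)}}{|R|^{1/p}} . \]
Then
\begin{equation}\label{eq:linear}
L_\Gamma=\max_{R\in\Gamma}\frac{\chi_R}{|R|^{1/p}}\leq
\sum_{R\in\Gamma}\frac{\chi_R}{|R|^{1/p}}\leq\frac{L_\Gamma}{1-2^{-1/p}},
\end{equation}
and $N/2\leq\|L_\Gamma\|_p^p\leq N$.
\end{prop}

\begin{proof}
Let $x$ lie in some member of $\Gamma$. The members that contain $x$
have distinct measures; let $R_x$ be the one of least measure. Then
$x\in\light(R)$ only for $R=R_x$, so $L_\Gamma(x)=|R_x|^{-1/p}$. For
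each $k\geq0$, at most one member containing $x$ has measure
$2^k|R_x|$. Summing a geometric series gives \eqref{eq:linear}. The
same argument with exponent $1$ shows that
\[ L_\Gamma^p\leq\sum_{R\in\Gamma}\frac{\chi_R}{|R|}\leq2L_\Gamma^p, \]
and the middle term has integral $N$.
\end{proof}

\begin{prop}\label{prop:democ}
If $\Gamma\subset\I$ and $\card(\Gamma)=N$, then
\[ \bigg\|\sum_{I\in\Gamma}\frac{u_Ie_{j(I)}}{\|u_I\|_p}\bigg\|_{L^p(X)}
\approx N^{1/p}. \]
\end{prop}

\begin{proof}
By \eqref{eq:size} and \eqref{eq:square}, the left side is comparable
to $\|S_\Gamma\|_{L^p(X)}$, where
\[ S_\Gamma(x)=\sum_j\bigg(\sum_{I\in\Gamma\cap\I_j}
\frac{\chi_I(x)}{|I|^{2/p}}\bigg)^{1/2}e_j . \]
The families $\I_j$ are disjoint, so each interval of $\Gamma$ appears
here exactly once. By \eqref{eq:between},
\[ \max_{I\in\Gamma}\frac{\chi_I(x)}{|I|^{1/p}}\leq\|S_\Gamma(x)\|_X
\leq\sum_{I\in\Gamma}\frac{\chi_I(x)}{|I|^{1/p}} . \]
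Proposition~\ref{prop:linear} now gives
$\|S_\Gamma(x)\|_X\approx L_\Gamma(x)$, and hence
$\|S_\Gamma\|_{L^p(X)}\approx N^{1/p}$.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:square}
and~\ref{prop:democ} and the Konyagin--Temlyakov theorem.

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
For $n=1$, take $X$ to be the scalar field in Theorem~\ref{thm:main}
and normalize the $u_I$ in $L^2$. Suppose that $\{v_j\}_{j\in\N}$ has
the required properties on $\R^{n-1}$. The functions
\[ \psi_I(x_1,x')=\|u_I\|_2^{-1}u_I(x_1)\,v_{j(I)}(x'),\qquad I\in\I, \]
form an orthonormal basis of $L^2(\R^n)$ that does not depend on
$\vec p$. The space $X=L^{(p_2,\dots,p_n)}(\R^{n-1})$ is UMD and has
the unconditional basis $e_j=v_j/\|v_j\|_X$. Each $\psi_I$ is a
nonzero multiple of $u_Ie_{j(I)}$. Rescaling basis vectors changes
neither $G_N$, $\sigma_N$ nor the democracy functions, so
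Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Greedy bases are unconditional. Conversely, suppose that $Z=L^p(X)$
has an unconditional basis. Then $X$ is UMD, by an argument of
Aldous~\cite{Ald} that we recall. Write a finite dyadic martingale
difference sequence on $[0,1]$ as $r_k\phi_k(r_1,\dots,r_{k-1})$,
where the $r_k$ are the Rademacher functions. Replacing each $r_k$ by
$r_{m_k}$, with $m_1<m_2<\cdots$, preserves the joint distribution.
Since $r_m\phi\to0$ weakly in $Z$ for every step function $\phi$, we
can choose the $m_k$ so that the new sequence is an arbitrarily small
perturbation of a block basis. It is therefore unconditional, with a
constant independent of the martingale.

Thus $Z$ is a UMD space with an unconditional basis, and by
Theorem~\ref{thm:main} the space $L^p(Z)$ has a greedy basis. But
$L^p(Z)=L^p(\R^2;X)$ is isometric to $Z$, because $\R^2$ and $\R$ are
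isomorphic measure spaces.
\end{proof}

\section{The four classical mixed-norm spaces}\label{sec:atomic}

In this section $1<p,q<\infty$, $p\neq q$, and $Y$ is either $L^q(\R)$
or $\ell^q$.

\begin{theorem}\label{thm:four}
\textup{(a)} The space $L^p(Y)$ has a greedy basis, and each of its
greedy bases satisfies $h_r(N)\approx h_l(N)\approx N^{1/p}$.

\textup{(b)} Every unconditional basis of $\ell^p(Y)$ satisfies
\[ h_r(N)\gtrsim N^{1/\min(p,q)},\qquad h_l(N)\lesssim N^{1/\max(p,q)}. \]
In particular, $\ell^p(Y)$ has no greedy basis.
\end{theorem}

For $Y=\ell^q$, part (b) is due to Schechtman~\cite{Sch}. Our argument
treats both choices of $Y$ at once.

Let $Z$ be $L^p(Y)$ or $\ell^p(Y)$, and let $\{z_i\}$ be an
unconditional basis of $Z$ with $\|z_i\|\approx1$. The biorthogonal
functionals $\{z_i^*\}$ form a basis of the same kind in $Z^*$, which
is a space of the same form with exponents $p',q'$. Let $\kappa$ bound
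the norms of all multipliers $z_i\mapsto\lambda_iz_i$ with
$|\lambda_i|\leq1$. We write $\Pi_A$ for the coordinate projection
onto $A\subset\N$, and $U_\eps$ for the multiplier given by
independent uniform random signs $\eps=(\eps_i)$.

We need two known lemmas. The first is the usual diagonal argument
(compare~\cite[Proposition~1.c.8]{LT}).

\begin{lemma}\label{lem:diag}
Let $T$ be a bounded operator on $Z$ with $|z_i^*(Tz_i)|\geq\delta>0$
for all $i\in A$. Then
$\|\Pi_Af\|\leq\kappa^2\delta^{-1}\,\E\|TU_\eps f\|$ for all $f\in Z$.
\end{lemma}

\begin{proof}
The $i$th coefficient of $\E\,U_\eps TU_\eps f$ is
$z_i^*(Tz_i)\,z_i^*(f)$. So $\Pi_Af$ is the image of this vector under
a multiplier with entries bounded by $1/\delta$.
\end{proof}

The second follows the method of Kwapie\'n and Sch\"utt~\cite{KS}.

\begin{lemma}\label{lem:noembed}
If $q<p$, the spaces $\ell^p_m(\ell^q_m)$, $m\geq1$, do not embed
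uniformly into any $L^q$ space.
\end{lemma}

\begin{proof}
If $q\geq2$, then $L^q$ has cotype $q$ and does not even contain the
spaces $\ell^p_m$ uniformly. Let $q<2$, and suppose that
$x_{ij}\in L^q$, $1\leq i,j\leq m$, are the images of the unit vectors
under embeddings with constants independent of $m$. Here $i$ is the
outer index. Put $y_i=\max_j|x_{ij}|$. By the inequalities of
Khintchine and H\"older,
\[ m\approx\int\Big(\sum_j|x_{ij}|^2\Big)^{q/2}
\leq\Big(\int y_i^q\Big)^{1-q/2}\Big(\int\sum_j|x_{ij}|^q\Big)^{q/2}. \]
The last integral is comparable to $m$, so $\int y_i^q\gtrsim m$.

Let $\pi(1),\dots,\pi(m)$ be independent and uniform in
$\{1,\dots,m\}$. At a given point choose $j_i$ with $|x_{ij_i}|=y_i$.
The events ``$\pi(l)=j_l$ for $l=i$ and for no other $l$'' are
disjoint as $i$ varies, and each has probability at least $1/(em)$.
Using Khintchine's inequality again,
\[ m^{q/p}\approx\E\int\Big(\sum_i|x_{i\pi(i)}|^2\Big)^{q/2}
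\geq\frac1{em}\sum_i\int y_i^q\gtrsim m. \]
This is false for large $m$.
\end{proof}

\begin{prop}\label{prop:outer}
Some subsequence of $\{z_i\}$ is equivalent to the unit vector basis
of $\ell^p$.
\end{prop}

\begin{proof}
After a change of density, $Z=L^p(\mu;Y)$ for a probability measure
$\mu$, which may be atomic. Define
\[ \rho_i(E)=z_i^*(\chi_Ez_i)=\int_E\langle z_i^*(x),z_i(x)\rangle\,d\mu(x). \]
Each $\rho_i$ is a scalar measure with total mass $1$, absolutely
continuous with respect to $\mu$. The dual basis gives rise to the
same measures.

We claim that for every $\eta>0$ there are $i$ and $E$ with
$\mu(E)<\eta$ and $|\rho_i(E)|>1/2$. Suppose that this fails for some
$\eta$. Passing to the dual basis if necessary, we may assume that
$q<p$. Let $f$ be a finite combination of the $z_i$ with $\|f\|=1$,
and put
\[ \Phi(x)=\big(\E\|(U_\eps f)(x)\|_Y^p\big)^{1/p}. \]
Then $\|\Phi\|_{L^q(\mu)}\leq\|\Phi\|_{L^p(\mu)}\leq\kappa$. If
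$\lambda=\kappa(2/\eta)^{1/p}$, the set $E=\{\Phi>\lambda\}$ has
measure less than $\eta$. Hence $|\rho_i(E^c)|\geq1/2$ for all $i$.
Lemma~\ref{lem:diag}, with $T$ equal to multiplication by
$\chi_{E^c}$, gives
\[ (2\kappa^2)^{-p}\leq\int_{E^c}\Phi^p\,d\mu
\leq\lambda^{p-q}\int\Phi^q\,d\mu . \]
Thus $\|\Phi\|_{L^q(\mu)}\approx1$. By Kahane's inequality,
$\Phi(x)^q\approx\E\|(U_\eps f)(x)\|_Y^q$. So $f\mapsto U_\eps f$
embeds $Z$ isomorphically into an $L^q$ space. Since $Z$ contains
every $\ell^p_m(\ell^q_m)$ isometrically, this contradicts
Lemma~\ref{lem:noembed} and proves the claim.

By the claim and absolute continuity, we can choose inductively
indices $i_k$ and sets $E_k'$ such that $|\rho_{i_k}(E_k')|>1/2$,
while for $l<k$ the variation of $\rho_{i_l}$ on $E_k'$ is less than
$2^{-k-2}$. The $i_k$ are then distinct. The sets
$E_k=E_k'\setminus\bigcup_{l>k}E_l'$ are disjoint, and
$|\rho_{i_k}(E_k)|\geq1/4$. Lemma~\ref{lem:diag} with $A=\{i_k\}$ gives
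\[ \sum_k|z_{i_k}^*(f)|^p\lesssim\sum_k\E\|\chi_{E_k}U_\eps f\|^p
\leq\kappa^p\|f\|^p,\qquad f\in Z. \]
In the same way, $\sum_k|g(z_{i_k})|^{p'}\lesssim\|g\|^{p'}$ for
$g\in Z^*$. The first estimate gives
$\|\sum_kc_kz_{i_k}\|\gtrsim\|c\|_{\ell^p}$, and the second gives the
reverse inequality by duality.
\end{proof}

\begin{prop}\label{prop:inner}
If $Z=\ell^p(Y)$ and $p<q$, there is an infinite set $A\subset\N$ such
that $\|\sum_{i\in\Gamma}c_iz_i\|\lesssim\|c\|_{\ell^q}$ for all
finite $\Gamma\subset A$.
\end{prop}

\begin{proof}
Since $Z$ contains $\ell^q$, the Bessaga--Pe\l czy\'nski selection
principle provides a normalized block basis $\{y_j\}$ of $\{z_i\}$
equivalent to the unit vector basis of $\ell^q$. Let $P_k$ be the
projection of $\ell^p(Y)$ onto its first $k$ summands, and put
\[ \beta_j(k)=\E\|(\mathrm{Id}-P_k)U_\eps y_j\|^p . \]
For each $j$, $\beta_j(k)$ decreases to zero as $k\to\infty$. We claim
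that the convergence is uniform in $j$.

If not, there are $\delta>0$, distinct indices $j_l$ and integers
$k_1<k_2<\cdots$ such that $\E\|Q_lU_\eps y_{j_l}\|^p\geq\delta$,
where $Q_l=P_{k_{l+1}}-P_{k_l}$. Let $f=y_{j_1}+\dots+y_{j_N}$.
Averaging first over the signs outside the support of $y_{j_l}$ and
using Jensen's inequality, we get $\E\|Q_lU_\eps f\|^p\geq\delta$ for
$l\leq N$. Therefore
\[ N\delta\leq\E\|U_\eps f\|^p\lesssim N^{p/q}, \]
which is impossible for large $N$. This proves the claim.

Fix $k$ with $\sup_j\beta_j(k)\leq(4\kappa^2)^{-p}$, and let
$A=\{i:|z_i^*(P_kz_i)|\geq1/2\}$. Lemma~\ref{lem:diag}, applied to
$\mathrm{Id}-P_k$ and $\N\setminus A$, gives
$\|\Pi_{\N\setminus A}y_j\|\leq1/2$. So the disjointly supported
vectors $v_j=\Pi_Ay_j$ satisfy
\begin{equation}\label{eq:vj}
\|v_j\|\geq1/2,\qquad\|v_1+\dots+v_N\|\lesssim N^{1/q}.
\end{equation}
In particular, $A$ is infinite. Lemma~\ref{lem:diag}, applied to $P_k$
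and $A$, gives $\|f\|^q\approx\E\|P_kU_\eps f\|^q$ for $f\in\Pi_AZ$.
Since $P_kZ$ is isomorphic to an $L^q$ space, $\Pi_AZ$ embeds into an
$L^q$ space.

If $q\leq2$, the conclusion follows from unconditionality and the fact
that $L^q$ has type $q$. If $q>2$, we use the theorem of Kadec and
Pe\l czy\'nski~\cite{KP}: a seminormalized unconditional basic
sequence in $L^q$ either is equivalent to the basis of $\ell^2$ or has
a subsequence equivalent to the basis of $\ell^q$. For
$\{z_i\}_{i\in A}$ the first alternative is excluded by \eqref{eq:vj}.
We then replace $A$ by the subset given by the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Normalize the basis. By Proposition~\ref{prop:outer},
$h_l(N)\lesssim N^{1/p}\lesssim h_r(N)$ in all cases. Together with
Theorem~\ref{thm:main}, this proves (a).

In (b), if $p<q$, Proposition~\ref{prop:inner} gives
$h_l(N)\lesssim N^{1/q}$. If $p>q$, we apply that proposition to the
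dual basis. For $\Gamma\subset A$ with $\card(\Gamma)=N$ we obtain
\[ N=\Big(\sum_{i\in\Gamma}z_i^*\Big)\Big(\sum_{i\in\Gamma}z_i\Big)
\lesssim N^{1/q'}\Big\|\sum_{i\in\Gamma}z_i\Big\|, \]
so $h_r(N)\gtrsim N^{1/q}$.
\end{proof}

\section{Hardy spaces on the polydisc}\label{sec:hardy}

Let $n\geq2$. For $1<p<\infty$, the Hardy space $H^p(\mathbb D^n)$ is
isomorphic to $L^p$ and so has a greedy basis. For $0<p<1$ it has
none. Indeed, Wojtaszczyk showed that its normalized unconditional
basis is unique up to permutation and equivalence~\cite{W97}, and that
the product Haar system is not democratic~\cite{W00}. That system also
fails to be democratic when $p=1$. Nevertheless, we show that this
case falls on the positive side.

For $1\leq p,q<\infty$, let $\mathfrak f^n_{p,q}$ be the space of
scalar families $c=\{c_R\}$, indexed by the dyadic rectangles
$R\subset[0,1)^n$, with finite norm
\[ \|c\|=\bigg\|\bigg(\sum_R|c_R|^q\chi_R\bigg)^{1/q}\bigg\|_p . \]
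Maurey~\cite{Mau} proved that $H^1(\mathbb D)\simeq\mathfrak f^1_{1,2}$.
It is well known that this implies
\begin{equation}\label{eq:maurey}
H^1(\mathbb D^n)\simeq\mathfrak f^n_{1,2}.
\end{equation}
To see why, let $V$ be the closed span in $L^1$ of the functions
$\eps_I\chi_I(x)$, where $I\subset[0,1)$ is dyadic and the $\eps_I$
are independent random signs. By the iterated Khintchine inequality,
$\mathfrak f^n_{1,2}$ is isomorphic to the closure of $V^{\otimes n}$
in $L^1$ of the product space. Likewise $H^1(\mathbb D^n)$ is the
closure of $H^1(\mathbb D)^{\otimes n}$ in $L^1(\mathbb T^n)$. By
Fubini's theorem, applying an isomorphism $V\to H^1(\mathbb D)$ in one
variable at a time changes the $L^1$ norm by a bounded factor.

\begin{theorem}\label{thm:hardy}
For $n\geq1$ and $1\leq p,q<\infty$, the space $\mathfrak f^n_{p,q}$
has a greedy basis with $h_r(N)\approx h_l(N)\approx N^{1/p}$. In
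particular, $H^1(\mathbb D^n)$ has a greedy basis.
\end{theorem}

The proof combines separated scales, as in~\cite{Kam}, with a block
construction of the type introduced by Gamlen and Gaudet~\cite{GG}.
Unlike the proof of Theorem~\ref{thm:main}, it produces the basis only
through an isomorphism.

\begin{proof}
Write $F=\mathfrak f^n_{p,q}$. We say that a rectangle has shape
$\mathbf k=(k_1,\dots,k_n)$ if its $i$th side has length $2^{-k_i}$
for each $i$. Put
\[ a_{i,k}=2^{nk+i}\quad(1\leq i\leq n,\ k\geq0),\qquad
a(\mathbf k)=(a_{1,k_1},\dots,a_{n,k_n}). \]
Let $\mathcal R$ be the family of rectangles whose shape is
$a(\mathbf k)$ for some $\mathbf k$, and let $F_0\subset F$ consist of
the families supported on $\mathcal R$.

By uniqueness of binary expansions, the sum $\sum_ia_{i,k_i}$
determines $\mathbf k$. So distinct rectangles of $\mathcal R$ with
equal measure have the same shape, and are disjoint. Let
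$\Gamma\subset\mathcal R$ with $\card(\Gamma)=N$. The sum of the
corresponding normalized unit vectors has norm
\[ \bigg\|\bigg(\sum_{R\in\Gamma}\frac{\chi_R}{|R|^{q/p}}\bigg)^{1/q}\bigg\|_p . \]
The function inside lies between the maximum and the sum in
\eqref{eq:linear}, so by Proposition~\ref{prop:linear} this norm is
comparable to $N^{1/p}$. Hence the unit vectors form a greedy basis of
$F_0$.

It remains to prove that $F_0\simeq F$. By Pe\l czy\'nski's
decomposition method (see~\cite[Section~2.2]{AK}), it suffices to show
that $F\simeq\ell^p(F)$ and that each of $F$, $F_0$ is isomorphic to a
complemented subspace of the other. The coordinate projection shows
that $F_0$ is complemented in $F$.

For each $m\geq1$, the rectangles contained in
$[2^{-m},2^{-m+1})\times[0,1)^{n-1}$ span an isometric copy of $F$.
Together these copies span a complemented copy of $\ell^p(F)$. Thus,
for some space $W$,
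\[ F\simeq\ell^p(F)\oplus W\simeq\ell^p(F)\oplus\ell^p(F)\oplus W
\simeq\ell^p(F)\oplus F\simeq\ell^p(F). \]

Finally we embed $F$ into $F_0$. Given $c\in F$, let $f_{\mathbf k}$
be the sum of $c_R\chi_R$ over the rectangles of shape $\mathbf k$.
This identifies $F$ with the space of sequences
$(f_{\mathbf k})\in L^p([0,1)^n;\ell^q)$ in which $f_{\mathbf k}$
depends only on the first $k_i$ binary digits of each variable $x_i$.
Let $\tau_i(x_i)$ be the number whose binary digits are those of $x_i$
in positions $a_{i,1},a_{i,2},\dots$. The map
$\tau(x)=(\tau_1(x_1),\dots,\tau_n(x_n))$ preserves measure. Define
$U:F\to F_0$ and $T:F_0\to F$ by
\[ (Uf)_{a(\mathbf k)}=f_{\mathbf k}\circ\tau,\qquad
(Tg)_{\mathbf k}\circ\tau=\E\big[g_{a(\mathbf k)}\,\big|\,\tau\big]. \]

The function $f_{\mathbf k}\circ\tau$ depends only on digits of $x_i$
in positions at most $a_{i,k_i}$. So $U$ is well defined, and it is an
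isometry. Conditioning on $\tau$ integrates out the digits that $\tau$
does not use. Hence $\E[g_{a(\mathbf k)}\,|\,\tau]$ depends only on
the digits of $x_i$ in positions $a_{i,1},\dots,a_{i,k_i}$, and $T$ is
well defined. The same conditional expectation acts on every
component, and it is a contraction on $L^p([0,1)^n;\ell^q)$. Therefore
$\|T\|\leq1$. Since $TU$ is the identity, $U(F)$ is a complemented
copy of $F$ in $F_0$.

This proves the theorem for $\mathfrak f^n_{p,q}$. The statement about
$H^1(\mathbb D^n)$ follows from \eqref{eq:maurey}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AABW} F. Albiac, J. L. Ansorena, G. Bello and P. Wojtaszczyk,
\emph{Existence of almost greedy bases in mixed-norm sequence and
matrix spaces, including Besov spaces}, arXiv:2208.10203.

\bibitem{AAT} F. Albiac, J. L. Ansorena and V. Temlyakov,
\emph{Twenty-five years of greedy bases}, arXiv:2405.20939.

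\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach Space
Theory}, 2nd ed., Springer, 2016.

\bibitem{Ald} D. J. Aldous, \emph{Unconditional bases and martingales
in $L_p(F)$}, Math. Proc. Cambridge Philos. Soc. 85 (1979), 117--123.

\bibitem{Bou} J. Bourgain, \emph{Extension of a result of Benedek,
Calder\'on and Panzone}, Ark. Mat. 22 (1984), 91--95.

\bibitem{CHM} D. Cruz-Uribe, E. Hern\'andez and J. M. Martell,
\emph{Greedy bases in variable Lebesgue spaces}, arXiv:1410.1819.

\bibitem{DFOS} S. J. Dilworth, D. Freeman, E. Odell and
Th. Schlumprecht, \emph{Greedy bases for Besov spaces}, Constr.
Approx. 34 (2011), 281--296.

\bibitem{DKK} S. J. Dilworth, N. J. Kalton and D. Kutzarova, \emph{On
the existence of almost greedy bases in Banach spaces}, Studia Math.
159 (2003), 67--101.

\bibitem{GG} J. L. B. Gamlen and R. J. Gaudet, \emph{On subsequences
of the Haar system in $L_p[0,1]$ $(1<p<\infty)$}, Israel J. Math. 15
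(1973), 404--413.

\bibitem{GHM} G. Garrig\'os, E. Hern\'andez and J. M. Martell,
\emph{Wavelets, Orlicz spaces, and greedy bases}, Appl. Comput.
Harmon. Anal. 24 (2008), 70--93.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis,
\emph{Analysis in Banach Spaces, Vol.~I}, Springer, 2016.

\bibitem{KP} M. I. Kadec and A. Pe\l czy\'nski, \emph{Bases, lacunary
sequences and complemented subspaces in the spaces $L_p$}, Studia
Math. 21 (1962), 161--176.

\bibitem{Kam} A. Kamont, \emph{General Haar systems and greedy
approximation}, Studia Math. 145 (2001), 165--184.

\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, \emph{A remark on
greedy approximation in Banach spaces}, East J. Approx. 5 (1999),
365--379.

\bibitem{KS} S. Kwapie\'n and C. Sch\"utt, \emph{Some combinatorial
and probabilistic inequalities and their application to Banach space
theory}, Studia Math. 82 (1985), 91--106.

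\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach
Spaces I}, Springer, 1977.

\bibitem{Mau} B. Maurey, \emph{Isomorphismes entre espaces $H_1$},
Acta Math. 145 (1980), 79--120.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Martingale and integral
transforms of Banach space valued functions}, in Probability and
Banach Spaces, Lecture Notes in Math. 1221, Springer, 1986, 195--222.

\bibitem{Sch} G. Schechtman, \emph{No greedy bases for matrix spaces
with mixed $\ell_p$ and $\ell_q$ norms}, J. Approx. Theory 184 (2014),
100--110.

\bibitem{Tem} V. N. Temlyakov, \emph{The best $m$-term approximation
and greedy algorithms}, Adv. Comput. Math. 8 (1998), 249--265.

\bibitem{Wit} J. Wittwer, \emph{A sharp estimate on the norm of the
martingale transform}, Math. Res. Lett. 7 (2000), 1--12.

\bibitem{W97} P. Wojtaszczyk, \emph{Uniqueness of unconditional bases
in quasi-Banach spaces with applications to Hardy spaces, II}, Israel
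J. Math. 97 (1997), 253--280.

\bibitem{W00} P. Wojtaszczyk, \emph{Greedy algorithm for general
biorthogonal systems}, J. Approx. Theory 107 (2000), 293--314.

\end{thebibliography}

\end{document}
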